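\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\NB}{N_{\mathrm{Br}}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Integral points on affine quadric surfaces\\ with varying constant term}
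\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We count the indefinite equations $ax^2+by^2+cz^2=n$ with $|a|,|b|,|c|\le B$ that fail the integral Hasse principle. Santens gave upper and lower bounds for fixed $n$. We prove an asymptotic formula that is uniform in $n$, and show that its restriction on the number of prime factors of a squarefree $n$ is sharp. We find the size of the count up to a factor $|n|^{\ve}$ for all $|n|\le B^{1-\ve}$. When all four coefficients range up to $B$, the number of failures is asymptotic to a constant times $B^2\log B$.
\end{abstract}

\section{Introduction}
An equation that is soluble in $\Z$ is also soluble in $\R$ and in every $\Z_p$. When the converse breaks down one speaks of a failure of the integral Hasse principle. Consider the representation of a non-zero integer by a non-degenerate indefinite quadratic form. In four or more variables there are no failures. In three variables there are, and Colliot-Th\'el\`ene and Xu \cite[Theorem 6.3]{CTX} showed that each one comes from a Brauer-Manin obstruction.

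We study how frequent these failures are. For $n\ne0$ let $\NB(B;n)$ be the number of triples of non-zero integers $a,b,c\in[-B,B]$, not all of the same sign, for which $ax^2+by^2+cz^2=n$ is soluble in every $\Z_p$ but not in $\Z$. Mitankin \cite{Mit} introduced this quantity, determined it up to powers of $\log B$, and asked for its asymptotic behaviour. Santens \cite[Theorem 1.1]{San} sharpened the bounds to
\begin{equation}\label{santens}
B^{\frac32}(\log B)^{\frac12}\ll_n \NB(B;n)\ll_n B^{\frac32}(\log B)^{\frac32}.
\end{equation}
In both papers $n$ is fixed. Our aim is to let $n$ grow with $B$.

Write $|n|=n_0m^2$ with $n_0$ squarefree, and let $\omega$ count distinct prime factors. Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $\mu$ be the measure $\Gamma(\frac14)^{-3}(t_1t_2t_3)^{-3/4}\,d\mathbf t$ on $\R_{\ge0}^3$, and put
\begin{gather*}
\cR(\boldsymbol\lambda)=\{\mathbf t\in\R^3_{\ge0}: t_j+t_k\le\lambda_i\text{ for all }i\},\qquad \phi(\boldsymbol\lambda)=\mu(\cR(\boldsymbol\lambda)),\\
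\Phi_n(B)=3^{-\omega(n_0)}\sum_{n_1n_2n_3=n_0}\phi\Big(1-\frac{\log n_1}{\log B},1-\frac{\log n_2}{\log B},1-\frac{\log n_3}{\log B}\Big).
\end{gather*}
Note that $\Phi_n(B)\asymp_\ve1$ when $n_0\le B^{1-\ve}$.

Call a real primitive character $\psi$ of conductor $q>1$ \emph{bad} if $L(s,\psi)$ has a zero with $\re s>0.99$ and $|\im s|\le q$. Let $r(n)$ be the largest divisor $r$ of $n_0$ that divides the conductor $q\le r^2$ of some bad character, and put $r(n)=1$ if there is none.

\begin{theorem}\label{main}
Let $c_n>0$ be the constant defined in \eqref{cn}. Let $0<\ve\le\frac14$ and let $B$ be large in terms of $\ve$. Uniformly for all $n\neq0$ with
\begin{equation}\label{hyp}
\omega(n)\le\ve^{-1}\log\log B,\qquad 2^{\omega(n_0)}(\log 3r(n))^{\frac34}\le(\log B)^{\frac34-\ve},
\end{equation}
we have
\[
\NB(B;n)=c_nB^{\frac32}(\log B)^{\frac34}\Big(\Phi_n(B)+O_\ve\big((\log B)^{-\ve/40}\big)\Big).
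\]
\end{theorem}

In particular both exponents of $\log B$ in \eqref{santens} can be replaced by $\frac34$. Since $r(n)\le n_0$, the theorem covers all $|n|\le(\log B)^A$ for any fixed $A$, and all primes up to $\exp((\log B)^{1-2\ve})$. For small $\ve$ it covers almost all $|n|\le B^A$, by the Hardy-Ramanujan theorem and \eqref{badr} below.

The main theorem of the recent preprint \cite{OAI} says that Dirichlet $L$-functions have no zeros in $\re s>\frac78$. It implies that $r(n)=1$ for all $n$. Theorem \ref{main} then applies to every $n$, of any size, with $2^{\omega(n)}\le(\log B)^{3/4-\ve}$. We keep $r(n)$ in the statement so that none of our proofs depends on \cite{OAI}.

The formula does not extend to all $n$: the exponent $\frac34$ on the right of \eqref{hyp} is best possible.

\begin{theorem}\label{sharp}
Let $\ve>0$. For every large $B$ there is a squarefree $n>0$ with $\log n\ll_\ve(\log\log B)^2$ and $2^{\omega(n)}\le(\log B)^{3/4+\ve}$ such that
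\[
\NB(B;n)\ge c_nB^{\frac32}(\log B)^{\frac34+\frac\ve2}.
\]
\end{theorem}

For $n$ outside \eqref{hyp} we have no asymptotic formula, but we can bound the count from both sides.

\begin{theorem}\label{order}
Let $\ve>0$ and let $B$ be large in terms of $\ve$. For all $0<|n|\le B^{1-\ve}$,
\[
|n|^{-\ve}\ll_\ve\frac{\NB(B;n)}{n_0^{-1/2}B^{3/2}(\log B)^{3/4}}\ll_\ve|n|^{\ve}.
\]
\end{theorem}

The range is essentially optimal, because $\NB(B;n)=0$ for odd primes $n>B$. Finally we let all four coefficients vary.

\begin{theorem}\label{average}
There is a constant $\gamma>0$ such that for fixed $A$, as $T\to\infty$ with $T\le B^A$,
\[
\sum_{0<|n|\le T}\NB(B;n)\sim\gamma\, I\Big(\frac{\log T}{\log B}\Big)B^{\frac32}T^{\frac12}(\log B)^{\frac34}(\log T)^{\frac14},
\]
where $I$ is the positive continuous function
\[
I(\vartheta)=\int_{t_1+t_2+t_3<1}\frac{\phi(1-\vartheta t_1,1-\vartheta t_2,1-\vartheta t_3)}{\sqrt{1-t_1-t_2-t_3}}\,d\mu(\mathbf t).
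\]
In particular, for $T=B$ the sum is asymptotic to $\gamma I(1)B^2\log B$.
\end{theorem}

A surface fails the Hasse principle when all local invariants are constant and their product is $-1$. As in Santens' work on quartic surfaces \cite{San2}, we treat these two requirements separately. The local conditions are essentially those for spinor exceptions \cite{SP}. We count them with the character sum method of Friedlander and Iwaniec \cite{FI}, which also underlies the upper bound in \eqref{santens}. For the product we adapt the proof of R\'edei reciprocity from Hilbert reciprocity, see \cite{Ste}; the distribution of R\'edei symbols is studied in \cite{CKR}. This gives a bilinear sum in which $n$ affects only the coefficients, and so the cancellation is uniform in $n$. We use Siegel's theorem, so the error terms are ineffective.

\subsubsection*{Structure}
Section \ref{sec2} gives a criterion for failure and a formula for the product of the invariants. Theorem \ref{main} is proved in Section \ref{sec3}, Theorems \ref{sharp} and \ref{order} in Section \ref{sec4}, and Theorem \ref{average} in Section \ref{sec5}.

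\section{Brauer-Manin obstruction}\label{sec2}
Changing all four signs, we assume from now on that $n>0$. Write $\ba=(a_1,a_2,a_3)$ for the coefficients, and call $\ba$ a \emph{failure} if it is counted by $\NB(B;n)$ for some $B$. Put $A_i=a_i/n$ and $Q(\mathbf x)=\sum A_ix_i^2=\langle\mathbf x,\mathbf x\rangle$. Let $X$ be the surface $Q=1$, and let $X(\Z_p)$ be its set of points with coordinates in $\Z_p$. Let $d$ be the squarefree integer with $-A_1A_2A_3\in d\Q^{*2}$, let $K=\Q(\sqrt d)$, and let $\chi$ be the character of $K$. The words split and inert refer to $K$. In local statements we allow $a_i\in\Z_p\setminus\{0\}$ with $-A_1A_2A_3\in d\Q_p^{*2}$.

\subsection{The obstruction for affine quadric surfaces}
Fix a point $M$ of $X$ and write other points as $P=tM+\xi$ with $\xi\perp M$. Then $Q(\xi)=1-t^2$, and $Q(P-M)=2(1-t)$ is an equation for the tangent plane at $M$. Expanding the right-hand side, one checks that for $t,t'\neq1$
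\begin{equation}\label{stereo}
Q(P-P')=(1-t)(1-t')\,Q\Big(\frac{\xi}{1-t}-\frac{\xi'}{1-t'}\Big).
\end{equation}

We use the following facts from \cite[\S5.8, Theorem 6.3]{CTX}. For $M\in X(\Q_v)$ the Hilbert symbol $P\mapsto(Q(P-M),d)_v$ extends to a locally constant function $\iota_M:X(\Q_v)\to\{\pm1\}$. Suppose that $Q$ is indefinite and that every $X(\Z_p)$ is non-empty, and take $M\in X(\Q)$, which exists by the Hasse-Minkowski theorem. Then $X(\Z)\ne\emptyset$ if and only if $\prod_v\iota_M(P_v)=1$ for some $(P_v)\in X(\R)\times\prod_pX(\Z_p)$.

Over $\Q_v$ the form $Q$ on $M^\perp$ is equivalent to $c(x^2-dy^2)$. By Witt's theorem we may take for $c$ any non-zero value of $Q$ on a vector orthogonal to any point of $X(\Q_v)$. From \eqref{stereo} and continuity,
\begin{equation}\label{diff}
\iota_M(P)\iota_M(P')=(c\,Q(P-P'),d)_v\qquad\text{whenever }Q(P-P')\ne0.
\end{equation}

\begin{definition}
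The triple $\ba$ is \emph{rigid at $p$} if $X(\Z_p)\neq\emptyset$, the function $\iota_M$ is constant on $X(\Z_p)$, and $(A_1,A_2)_p=1$.
\end{definition}

\begin{lemma}\label{const}
Suppose that $X(\Z_p)\ne\emptyset$. Then $\iota_M$ is constant on $X(\Z_p)$ if and only if $(Q(P-P'),d)_p=1$ for all $P,P'\in X(\Z_p)$ with $Q(P-P')\neq0$. In that case:
\begin{enumerate}
\item[(1)] $(c,d)_p=(A_i,d)_p=1$ for all $i$, and $(A_i,A_j)_p$ is the same for all $i\ne j$;
\item[(2)] if $p$ is odd and $p\mid d$, then the $v_p(a_i)$ are distinct;
\item[(3)] if $p$ is odd or split, then $\ba$ is rigid at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Either condition forces $(c,d)_p=1$: in \eqref{diff} take $P'=-P$ for the first, and $P'$ close to $P$ for the second. The equivalence then follows from \eqref{diff}.

Take $P=(x_1,x_2,x_3)\in X(\Z_p)$ with non-zero coordinates. Changing the sign of $x_i$ gives $Q(P-P')=4A_ix_i^2$, so $(A_i,d)_p=1$. Hence $(A_i,A_k)_p=(A_i,-dA_iA_j)_p=(A_i,A_j)_p$, which proves (1).

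Let $p\mid d$ be odd and let $z_i\in\Z_p$ divide $x_i$. We claim that the $A_iz_i^2$ have distinct valuations. If the first two agree, there is $w\in z_1\Z_p\times z_2\Z_p\times\{0\}$ such that $Q(w)/A_1z_1^2$ is a non-square unit. After a perturbation $\langle P,w\rangle\neq0$. The reflection $P'=P-2\langle P,w\rangle w/Q(w)$ is integral and $(Q(P-P'),d)_p=(Q(w),d)_p=-1$, a contradiction. Taking $z_i=1$ gives (2). Taking $z_i=x_i$ shows that some $A_ix_i^2$ is $1$ modulo $p$. So some $A_i$ is a square, which gives (3) for these $p$.

If $p$ is odd and inert, (3) holds because all $v_p(A_i)$ are even by (1). If $p$ splits, the isotropic form $x_0^2-Q$ is equivalent to the norm form of the quaternion algebra $(A_1,A_2)$, and (3) follows again.
\end{proof}

\begin{lemma}\label{crit}
The triple $\ba$ is a failure if and only if exactly one $a_i$ is negative, $d>1$, $\ba$ is rigid at all primes, and $\sg(\ba)=-1$. Here $\sg(\ba)=\prod_p\iota_M(P_p)$ for any $M\in X(\Q)$ and $P_p\in X(\Z_p)$.
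\end{lemma}
\begin{proof}
Sufficiency is clear. For a failure we have $d\neq1$, and $\iota_M$ is constant on $X(\R)$ and on every $X(\Z_p)$. The proof of Lemma \ref{const}(1) gives $(A_i,d)_\infty=1$ for all $i$. As $Q$ is indefinite, $d>0$ and exactly one $a_i$ is negative. Now $(A_1,A_2)_v=1$ for all $v\ne2$, and so also for $v=2$ by Hilbert reciprocity.
\end{proof}

\subsection{Local computations}
When $A_i$ is a square we write $M_i$ for a point of $X$ on the $i$-th axis.

\begin{lemma}\label{local}
In (1)--(3) let $p\nmid2d$. In (4) let $p$ be any prime.
\begin{enumerate}
\item[(1)] If $p\nmid n$ and $p$ divides at most one $a_i$, then $\ba$ is rigid at $p$.
\item[(2)] If $p\mid n$ and $p\nmid a_1a_2a_3$, then $\ba$ is rigid at $p$ if and only if $p$ splits.
\item[(3)] If $v_p(A_j),v_p(A_k)$ are odd and $v_p(A_i)\le0$, then $\ba$ is rigid at $p$ if and only if $p$ splits and $A_i\in\Q_p^{*2}$.
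\item[(4)] If $A_i\in\Z_p^{*2}$, $A_j\in\Q_p^{*2}$ and $A_j,A_k\in16p\Z_p$, then $\ba$ is rigid at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2) Hensel's lemma gives an integral point, so we may assume that $p$ is inert.

(1) After rescaling a variable, $X(\Z_p)$ is contained in the corresponding set for unit coefficients. So assume that the $A_i$ are units. Write $P=P'+p^ew$ with $w$ primitive, so that $2\langle P',w\rangle+p^eQ(w)=0$. The plane $P'^\perp$ is anisotropic modulo $p$, so $Q(w)$ is a unit. Hence $v_p(Q(P-P'))$ is even.

(2) Here $v_p(n)=2e>0$ and $Q_0=p^{2e}Q$ has unit coefficients. Choose primitive $P_0,P_1\in\Z_p^3$ with $Q_0(P_0)=1$ and $Q_0(P_1)=p^2$. Their inner product $z$ for $Q_0$ is a unit, since $P_0^\perp$ is anisotropic modulo $p$. The points $P=p^eP_0$ and $P'=p^{e-1}P_1$ lie in $X(\Z_p)$, and $Q(P-P')=2-2z/p$ has odd valuation.

(3) Rigidity forces $p$ to split, by Lemma \ref{const}(1). As $v_p(A_i)$ is even, $(A_i,A_j)_p=1$ holds exactly when $A_i$ is a square. In that case $M_i$ is integral.

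(4) For $P\in X(\Z_p)$ the number $t=\langle P,M_i\rangle$ satisfies $t^2\equiv1\bmod 16p$. So one of $Q(P\pm M_i)=2(1\pm t)$ lies in $4(1+4p\Z_p)$ and is a square. Also $Q(2M_i)=4$. Apply \eqref{diff} with $c=A_j$, and then Lemma \ref{const}(1).
\end{proof}

\subsection{A formula for the sign}
Let $d>1$, and let $v$ be a place with $(A_1,A_2)_v=(A_i,d)_v=1$ for all $i$. Let $\alpha\in K_v=K\otimes\Q_v$ have norm $A_1$, with $\alpha\notin\Q_v$. Put $F=\Q_v[\theta]/(\theta^2-A_1)$, and let $(\ ,\ )_F$ be the product of the Hilbert symbols of the factors of $F$. Recall that $(z,z')_F=(z,\Nm z')_v$ for $z\in\Q_v^*$.

There is a point $M=(x,y,0)\in X(\Q_v)$ with $y\neq0$. The elements $1-x\theta$ and $\alpha^*=\Tr\alpha+2\theta$ of $F$ have norms $A_2y^2$ and $(\alpha-\bar\alpha)^2\in d\Q_v^{*2}$. Define
\[
e_v(P,\alpha)=\iota_M(P)\,(1-x\theta,\alpha^*)_F .
\]

\begin{lemma}\label{sign}
The sign $e_v(P,\alpha)$ does not depend on $M$. Moreover:
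\begin{enumerate}
\item[(1)] It is unchanged if $\alpha,A_i,x_i$ are replaced by $\alpha\eta^2,A_iz_i^2,x_i/z_i$, where $z_i\in\Q_v^*$, $\eta\in K_v^*$, $\Nm\eta=z_1$ and $\alpha\eta^2\notin\Q_v$.
\item[(2)] If $v$ splits, then $e_v(P,\alpha)=(A_2,\alpha)_w$ for either place $w\mid v$ of $K$.
\item[(3)] If $p\ge5$ is inert, the $A_i$ are units and $P\in X(\Z_p)$, then $e_p(P,\alpha)=1$.
\item[(4)] If $\ba$ has exactly one negative entry and is rigid at all primes, and $\alpha\in K\setminus\Q$ has norm $A_1$, then $\sg(\ba)=\prod_ve_v(P_v,\alpha)$ for $(P_v)\in X(\R)\times\prod_pX(\Z_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M'=(x',y',0)$ be a different choice, so that $Q(M-M')\neq0$. For $P$ outside both tangent planes, \eqref{diff} with $c=A_3$ gives
\[
\iota_M(P)\iota_{M'}(P)=\iota_P(M)\iota_P(M')=(Q(M-M'),d)_v.
\]
Apply \eqref{stereo} over $F$ with base point $(1/\theta,0,0)$. It shows that $(1-x\theta)(1-x'\theta)$ is $A_2Q(M-M')$ times a square. Its symbol with $\alpha^*$ is therefore also $(Q(M-M'),d)_v$. By continuity $e_v$ is independent of $M$ for all $P$.

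Part (1) follows from the identity $\alpha^*(\Tr(\alpha\eta^2)+2z_1\theta)=(\Tr(\alpha\eta)+\theta\Tr\eta)^2$. Part (2) follows from $\alpha_w\alpha^*=(\alpha_w+\theta)^2$, where $\alpha_w\in\Q_v$ is the component of $\alpha$ at $w$.

For (3), the conic $x_3=0$ has at least $p-1>2$ affine points modulo $p$, so we can take $M$ integral with $y$ a unit. Then $\iota_M(P)=1$ by Lemmas \ref{local}(1) and \ref{const}, and $1-x\theta$ is a unit. Also $\alpha$ is a unit and $\alpha\alpha^*=(\alpha+\theta)^2$ in the unramified algebra $F\otimes K$. So $\alpha^*$ has even valuations and the symbol is $1$.

For (4), choose $M$ rational by the Hasse-Minkowski theorem and apply Hilbert reciprocity in $\Q[\theta]/(\theta^2-A_1)$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec3}
\subsection{The leading constant}
Let $d>1$ be squarefree. Put $\delta_p=1$ if $p$ splits and $\delta_p=0$ otherwise. For $\bv\in\Z_{\ge0}^3$ consider the $\ba\in\Z_p^3$ with valuations $\bv$ and $-a_1a_2a_3n\in d\Q_p^{*2}$. Let $\rho_p(\bv)$ be the proportion of them, in Haar measure, that are rigid at $p$; put $\rho_p(\bv)=0$ if there are no such $\ba$. Define
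\begin{equation}\label{cn}
\begin{gathered}
\sigma_p=\sigma_p(n,d)=\sum_{\bv}\rho_p(\bv)\,p^{(v_p(n_0)-v_1-v_2-v_3)/2},\\
c_{n,d}=\frac{12}{\sqrt{n_0}}L(1,\chi)^{\frac34}\prod_p\sigma_p\Big(1-\frac1p\Big)^{\frac{15}4}\Big(1-\frac{\chi(p)}p\Big)^{\frac34},\qquad c_{\pm n}=\sum_dc_{n,d}.
\end{gathered}
\end{equation}
Scaling $(\ba,n)$ by a unit shows that $\sigma_p$ depends on $n$ only through $v_p(n)$. Lemmas \ref{const}(2) and \ref{local} give, with absolute constants,
\begin{equation}\label{sigma}
\sigma_p=\begin{cases}1+(3+\frac32\delta_p)p^{-1}+O(p^{-2}),&p\nmid2nd,\\ (\frac32)^{v_p(n_0)}\delta_p+O(p^{-1}),&p\mid n,\ p\nmid2d,\\ O(p^{-3/2}),&p\mid2d.\end{cases}
\end{equation}
If $p\mid2d$ and $p\nmid n$, then $\sigma_p\gg p^{-3/2}$ by Lemma \ref{local}(4). If $p$ splits, then $\sigma_p\gg1$: take $\bv=(v_p(n_0),0,0)$ and $A_1$ a square. Let $d^\sharp$ be $d$ times the product of the inert primes dividing $n$.

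\begin{lemma}\label{cbound}
With absolute constants we have $c_{1,d}\ll d^{-4/3}$ and
\begin{gather*}
e^{-O(\omega(2n))}\le\sqrt{n_0}\,c_n\ll(\tfrac32)^{\omega(n_0)}\prod_{p\mid n}(1+O(p^{-1})),\\
\sqrt{n_0}\sum_dc_{n,d}(d^\sharp)^{\frac14}\le e^{O(\omega(2n))}.
\end{gather*}
\end{lemma}
\begin{proof}
By \eqref{sigma} and $L(1,\chi)\ll\log d$ we have $\sqrt{n_0}\,c_{n,d}\ll d^{-4/3}\prod_{p\mid n,\,p\nmid2d}\sigma_p$. This gives the upper bounds. By the pigeonhole principle there are distinct primes $\ell,\ell'\nmid n$ with
\begin{equation}\label{ell}
\ell\equiv\ell'\equiv5\bmod8,\qquad\ell,\ell'\ll3^{\omega(n)},\qquad\leg{\ell\ell'}p=1\text{ for all odd }p\mid n.
\end{equation}
For $d=\ell\ell'$ every $p\mid2n$ splits. The lower bounds for $\sigma_p$ and $L(1,\chi)\gg d^{-1/2}$ give $\sqrt{n_0}\,c_{n,d}\ge e^{-O(\omega(2n))}$.
\end{proof}

\subsection{The shape of a failure}
Put $\cL=\log B$, $V=\exp((\log\cL)^2)$ and $W=\exp((\log\cL)^4)$. An integer is \emph{smooth} if it has no prime factor above $V$.

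For a failure put $h=|a_1a_2a_3|/n_0$. For odd $p$ we have $v_p(h)\equiv v_p(d)\bmod2$, so Lemma \ref{const}(2) gives
\begin{equation}\label{full}
v_p(h)\ge3v_p(d)\qquad(p\text{ odd}).
\end{equation}
Thus $2h$ is an integer with squarefull odd part. Each $h$ comes from $O(3^{\omega(n_0)}\tau_3(2h))$ triples, and $1\ll B^{3/2}n_0^{-1/2}h^{-1/2-1/\cL}$ when all $|a_i|\le B$. So for every $n$ and $B\ge3$,
\begin{equation}\label{crude}
\NB(B;n)\ll\frac{3^{\omega(n_0)}B^{\frac32}}{\sqrt{n_0}}\sum_h\frac{\tau_3(2h)}{h^{1/2+1/\cL}}\ll\frac{3^{\omega(n_0)}B^{\frac32}}{\sqrt{n_0}}\cL^6.
\end{equation}

If $n_0>2B^3$, then $\NB(B;n)=\Phi_n(B)=0$, so assume $n_0\le2B^3$. For the rest of this section we assume the first condition of \eqref{hyp}. The second is not used before Lemma \ref{Z}. Implied constants may depend on $\ve$. A quantity is \emph{negligible} if it is $O_A(\cL^{-A})$ for every $A$. By Lemma \ref{cbound}, $\sqrt{n_0}\,c_n\ge\cL^{-O(1)}$.

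Let $C$ be a large constant depending on $\ve$, and let $\cD$ be the set of $d$ with $d^\sharp\le2\cL^C$. For $d\in\cD$ all prime factors $p>V$ of $n$ split. Write $n_0=n^-n^+$, where $n^-$ is the smooth part. A \emph{skeleton} for $d\in\cD$ is a triple $\bb$ with exactly one negative entry that satisfies $-b_1b_2b_3n\in d\Q^{*2}$ and \eqref{full}, and has the form
\[
b_i=b_i'n_i,\qquad n_i>0,\quad n_1n_2n_3=n^+,\qquad b_i'\text{ smooth},\quad|b_1'b_2'b_3'|\le W.
\]
Let $\mathcal P$ be the set of split primes $p>V$ not dividing $n$. Let $\cU$ be the set of $\bu\in\Z_{>0}^3$ such that $u=u_1u_2u_3$ is a product of distinct primes of $\mathcal P$. Write $\bb*\bu$ for the triple $(b_iu_ju_k)_i$. A triple is \emph{standard} if
\[
a_i=b_iu_ju_ky_i^2,
\]
where the $y_i$ are positive and $y_1y_2y_3$ is squarefree, coprime to $nu$ and free of primes up to $V$. Such a representation is unique.

\begin{lemma}\label{shape}
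For suitable $C$ we have $\sum_{d\notin\cD}c_{n,d}\le c_n/\cL$, and all but $O(c_nB^{3/2})$ failures in $[-B,B]^3$ are standard. A standard triple is a failure if and only if $\bb*\bu$ is one.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{cbound}. For a failure let $R$ be the product of the odd primes $p$ with $v_p(h)\ge3$, or with $p\mid n$ and $v_p(h)=2$. Lemmas \ref{const} and \ref{local}(2) show that $d^\sharp\mid2R$. Let $H$ be the smooth part of $|a_1a_2a_3|$.

Insert the weight $R^{1/4}H^{1/\log V}$ in the sum \eqref{crude}. The Euler factors are then $O(1)$ for $p\mid2n$ and $1+O(p^{-1-2/\cL})$ otherwise, so the sum is $\cL^{O(1)}$, independently of $C$. For large $C$ we may therefore assume that $R\le\cL^C$ and $H\le W$. Then $d\in\cD$ and no $p>V$ divides $R$. If such a $p$ divides $n$, then $v_p(a_1a_2a_3)=v_p(n_0)$. Otherwise the valuations of $\ba$ are $(0,0,0)$, $(2,0,0)$ or $(1,1,0)$ in some order, and in the last case $p$ splits. So $\ba$ is standard.

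The map $x_i\mapsto y_ix_i$ identifies the surfaces of $\ba$ and $\bb*\bu$ over $\Q$. It sends $\Z_p$-points to $\Z_p$-points, bijectively unless $p\mid y_1y_2y_3$. At such $p$ both triples are rigid by Lemma \ref{local}(1). The last claim follows from Lemma \ref{crit}.
\end{proof}

Fix $d\in\cD$. For a skeleton put $w(\bb)=(n_0/|b_1b_2b_3|)^{1/2}$, and let $S$ be the set of primes dividing $2nb_1b_2b_3$. The same Euler product gives
\begin{equation}\label{skelsum}
\sum_\bb w(\bb)e^{O(|S|)}\le\cL^{O(1)}.
\end{equation}
Let $\Theta(\bu)$ be $1$ if $\bb*\bu$ is rigid at every $p\in S$, and $0$ otherwise. With $\beta_i=b_in$ put
\[
\Delta(\bu)=\prod_i\prod_{p\mid u_i}\frac12\Big(1+\leg{\beta_iu_ju_k}p\Big),\qquad J(\bu)=\prod_i\leg{\beta_iu_ju_k}{u_i}.
\]
By Lemmas \ref{crit} and \ref{local}, the indicator function of the $\bu\in\cU$ for which $\bb*\bu$ is a failure is
\begin{equation}\label{ind}
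1_\bb(\bu)=\tfrac12\Theta(\bu)\Delta(\bu)(1-\sg(\bb*\bu)),
\end{equation}
read as $0$ when $\Theta\Delta=0$. Since $J(\bu)=\prod_{p\mid u}(A_1,A_2)_p$, Hilbert reciprocity gives
\begin{equation}\label{J}
\Theta(\bu)J(\bu)=\Theta(\bu).
\end{equation}

\subsection{Bilinear sums}
For each split $p>V$, Thue's lemma provides $\pi_p=x+y\sqrt d\in\Z[\sqrt d]$ with $|x|,|y|\le\sqrt p$ and $\Nm\pi_p=m_pp$, where $m_p$ is an integer and $0<|m_p|\le d$.

\begin{lemma}\label{bil}
Let $p,q>V$ run over split primes, and $\fq$ over the prime ideals above such $q$. Uniformly for coefficients $\xi,\zeta=O(1)$, the sums
\[
\sum_{p,q}\frac{\xi_q\zeta_p}{(pq)^{1+1/\cL}}\leg pq\qquad\text{and}\qquad\sum_{p,\fq}\frac{\xi_\fq\zeta_p}{(p\Nm\fq)^{1+1/\cL}}\leg{\pi_p}\fq
\]
are negligible.
\end{lemma}
\begin{proof}
Let $D$ be either sum without its denominators, restricted to $U<q\le2U$ and $Y<p\le2Y$, where $U,Y\ge V$. It suffices to show that $D\ll dUY(\log UY)^2V^{-1/24}$. For the first sum, \cite[Lemma 2]{FI} gives $D\ll(U^{5/6}Y+UY^{5/6})(\log UY)^{7/6}$.

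For the second we lengthen one variable by H\"older's inequality, as in \cite{FIMR}. Assume $|\xi|,|\zeta|\le1$ and let $l\ge1$ be minimal with $Y^l\ge U^6$. Then
\[
|D|^l\le(4U)^{l-1}\sum_{\varpi}z(\varpi)\sum_\fq\xi'_\fq\leg{\varpi}\fq
\]
with $|\xi'_\fq|=1$, where $\varpi$ runs over products of $l$ elements $\pi_p$. The norm of $\varpi$ determines these $p$, so $\sum|z(\varpi)|^2\le l!\,(2Y)^l$. Both coordinates of $\varpi$ are at most $R=(8dY)^{l/2}\ge U^3$ in absolute value.

Apply Cauchy's inequality and sum $\varpi$ over the whole box. For $\fq\ne\fq'$ the symbol $(\frac{\varpi}{\fq\fq'})$ has mean zero and period at most $4U^2$ in each coordinate, so its sum is $O(RU^2)$. Hence
\[
|D|^l\ll(4U)^{l-1}\big(l!\,(2Y)^l\big)^{\frac12}(UR^2+U^4R)^{\frac12},
\]
and $D\ll(ld)^{1/2}U^{1-1/(2l)}Y$. Here $l\ll\log U$, and $U^{1/(2l)}\ge\min(U^{1/2},Y^{1/24})$ by the minimality of $l$.
\end{proof}

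Let $\cU'$ be the set of $\bu\in\cU$ with at least two entries greater than $1$.

\begin{lemma}\label{delta}
Let $g(\bu)=\prod_i\prod_{p\mid u_i}g_i(p)$ with $|g_i(p)|\le3p^{-1-1/\cL}$. Uniformly for all non-zero integers $\beta_i$ without prime factors in $\mathcal P$, the sum
\[
\sum_{\bu\in\cU'}g(\bu)\big(\Delta(\bu)-2^{-\omega(u)}(1+J(\bu))\big)
\]
is negligible.
\end{lemma}
\begin{proof}
We have $\Delta(\bu)=2^{-\omega(u)}\sum_{e_if_i=u_i}\prod_i(\frac{\beta_iu_ju_k}{e_i})$. The term with all $e_i=1$ and the term with all $f_i=1$ give $2^{-\omega(u)}(1+J(\bu))$. As $\bu\in\cU'$, every other term has $e_i>1$ and $f_j>1$ for some $i\ne j$. Group these terms according to which of the six variables equal $1$, and fix such $i,j$ in each group.

Let $q$ and $p$ be the largest prime factors of $e_i$ and $f_j$. Fix $e_i/q$, $f_j/p$ and the other four variables. The only factor linking $p$ and $q$ is $(\frac pq)$, which also enforces $p\ne q$. So Lemma \ref{bil} applies, and the sum over the fixed variables costs a factor $\cL^{O(1)}$.
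\end{proof}

\begin{lemma}\label{cancel}
For $g$ as above, $\sum_{\bu\in\cU'}g(\bu)\Theta(\bu)\Delta(\bu)\sg(\bb*\bu)$ is $e^{O(|S|)}$ times a negligible quantity.
\end{lemma}
\begin{proof}
Group the terms according to which $u_i$ equal $1$. By symmetry assume $u_1,u_2>1$, and let $q,p$ be their largest prime factors. Fix $u_1/q$, $u_2/p$, $u_3$ and the value of $m_p$. Then $A_1=A_1'p$, $A_2=A_2'q$ and $A_3=A_3'pq$ with fixed $A_i'$.

Let $S'$ consist of $S$, $3$, $\infty$ and the primes dividing $m_pu/(pq)$. For each $v\in S'$ fix the square classes of $q$ in $\Q_v^*$ and of $\pi_p$ in $K_v^*$. There are $e^{O(|S'|)}$ choices. The sum over all fixed data thus costs a factor $e^{O(|S|)}\cL^{O(1)}$, and it suffices to show that the remaining sum over $p\ne q$ is negligible.

We may assume that some pair $(p,q)$ gives a triple that is rigid at all primes. Then every pair gives one that is rigid away from $p$ and $q$. By Lemma \ref{const}(1) and the Hasse norm theorem, $A_1'/m_p=\Nm\alpha_0$ for a fixed $\alpha_0\in K$. The element $\alpha=\alpha_0\pi_p$ has norm $A_1$, and it is irrational because $v_p(A_1)=1$. We go through the factors in Lemma \ref{sign}(4).
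\begin{itemize}
\item For $v\in S'$ the factor does not depend on $(p,q)$. This is Lemma \ref{sign}(1), in which the $z_i$ are units at finite places.
\item Inert primes outside $S'$ contribute $1$, by Lemma \ref{sign}(3).
\item At a split prime outside $S'\cup\{p,q\}$ both $A_2$ and $\pi_p$ are units. So the factor is $(A_2,\alpha_0)_w$, for a fixed place $w$ above this prime.
\item Rigidity at $p$ is detected by $\frac12(1+(\frac{A_2}p))$. When it holds, $e_p=1=(A_2,\alpha_0)_w$ for $w\mid p$. Hence this factor and those of the previous item together depend only on $q$.
\item Rigidity at $q$ means $(A_1,A_2)_q=1$, that is, the two symbols $(A_2,\alpha)_\fq$ with $\fq\mid q$ agree. So its indicator times $e_q$ is $\frac12\sum_{\fq\mid q}(A_2,\alpha_0)_\fq(\frac{\pi_p}\fq)$.
\end{itemize}
Altogether, for certain $\xi_\fq=\pm1$,
\[
\Theta\Delta\sg=\frac14\sum_{\fq\mid q}\xi_\fq\leg{\pi_p}\fq\Big(1+\leg{A_2'q}p\Big).
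\]
The classes of $p,q$ modulo $4$ are fixed, so quadratic reciprocity gives $(\frac{\pi_p}\fq)(\frac qp)=\pm(\frac{m_p}q)(\frac{\pi_p}{\bar\fq})$ with a fixed sign. Both terms are therefore covered by Lemma \ref{bil}. Restoring the terms $p=q$ costs $O(1/V)$.
\end{proof}

\subsection{The Dirichlet series}
Characters below are real, and we identify them with the primitive characters that induce them. Call $1$ and $\chi$ \emph{major}. Put $\Lambda=\log3r(n)$, $\Pi=\prod_{p\le V}(1-1/p)$ and
\[
E(\psi,s)=\exp\Big(\frac12\sum_{p>V}\frac{\delta_p\psi(p)}{p^{1+s}}\Big),\qquad\kappa=\Big(\Pi\,L(1,\chi)\prod_{p\le V}\Big(1-\frac{\chi(p)}p\Big)\Big)^{\frac14}.
\]
By the theorems of Mertens and Siegel, $\Pi$, $\kappa$ and their inverses are at most $\cL^{o(1)}$.

\begin{lemma}\label{euler}
Let $\re s=1/\cL$ and $|\im s|\le1$.
\begin{enumerate}
\item[(1)] If $\psi$ is major, then $|E(\psi,s)|\le|s|^{-1/4}\cL^{o(1)}$. If also $|s|\le\cL^{-1/2}$, then $E(\psi,s)=\kappa s^{-1/4}(1+O(\cL^{-1/3}))$.
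\item[(2)] If $\psi$ is not major and its conductor divides $n_0q_0$ for some $q_0\le W^3$, then $|E(\psi,s)|\le\Lambda^{1/4}\cL^{o(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Up to a factor $1+O(1/V)$, the function $E(\psi,s)^4$ is $\zeta(1+s)L(1+s,\chi)$ with the Euler factors at $p\le V$ removed. Now use $L(1+s,\chi)=L(1,\chi)+O(|s|\log^2d)$ and $\log V=\cL^{o(1)}$.

(2) For non-principal $\psi'$ of conductor $q\le y$ and any $x$ we have \cite[Lemmas 3.2 and 4.1]{Kou}
\begin{equation}\label{onesided}
\re\sum_{p>y}\frac{\psi'(p)}{p^{1+s}}\le O(1),\qquad\sum_{y<p\le x}\frac{\psi'(p)}p\le O(1).
\end{equation}
Take $y=r(n)^2W^{10}$ and $\psi'\in\{\psi,\psi\chi\}$. We claim that the first bound holds even if $q>y$. Indeed $\gcd(q,n_0)\ge q/W^4>\sqrt q>r(n)$ in that case, so $\psi'$ is not bad. The explicit formula \cite[\S19]{Dav} then gives $\sum_{p\le x}\psi'(p)\log p\ll x^{0.99}\log^2q$ for $x\le q$. As $\log q\ll\cL$, the primes in $(y,q]$ contribute $O(1)$, and \eqref{onesided} applies beyond $q$. Consequently
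\[
|E(\psi,s)|\ll\exp\Big(\frac14\sum_{V<p\le y}\frac{1+\chi(p)}p\Big)\ll(\log y)^{\frac14},
\]
by the second bound in \eqref{onesided} for $\chi$.
\end{proof}

Define $Z_\bb(\mathbf s)=\sum_{\bu\in\cU}1_\bb(\bu)\prod_iu_i^{-1-s_i}$. Put $\rho(\bb)=\prod_p\rho_p(v_p(\bb))$ and $\Sigma=(\frac32)^{\omega(n^+)}\prod_{p\le V}\sigma_p$.

\begin{lemma}\label{Z}
Assume \eqref{hyp}. For $\re s_i=1/\cL$ and $|s_i|\le\cL^{-1/2}$,
\[
Z_\bb(\mathbf s)=4\rho(\bb)\kappa^3\prod_is_i^{-\frac14}+O(\mathcal E_\bb),
\]
where $\mathcal E_\bb$ is independent of $\mathbf s$ and $\sum_\bb w(\bb)\mathcal E_\bb$ is at most $\Sigma\cL^{3/4-\ve/2}$ plus a negligible quantity.
\end{lemma}
\begin{proof}
We first expand $\Theta$, viewed as a function on all positive $\bu$ coprime to $S$. It is a product of functions $\Theta_p$, $p\in S$, each depending only on the square classes of the $u_ju_k$ in $\Z_p^*$. So
\[
\Theta(\bu)=\sum_{\psi_1\psi_2\psi_3=1}\hat\Theta(\boldsymbol\psi)\psi_1(u_1)\psi_2(u_2)\psi_3(u_3),\qquad\hat\Theta(1,1,1)=\rho(\bb).
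\]
The conductors divide $8b_1b_2b_3$, by Lemma \ref{local}(2). If $\Theta(\bu)=1$, then Lemma \ref{const}(1) and Hilbert reciprocity for $(A_i,d)$ give $\chi(u_ju_k)=1$. Hence $\hat\Theta$ is unchanged when two of the $\psi_i$ are multiplied by $\chi$.

Let $\|\Theta\|=\sum|\hat\Theta(\boldsymbol\psi)|$, and let $\|\Theta\|_i$ be the part of this sum with $\psi_i=1$. We claim that
\begin{equation}\label{norms}
\begin{gathered}
\sum_\bb w(\bb)\|\Theta\|\le2^{\omega(n_0)}\Sigma\cL^{o(1)},\qquad\sum_\bb w(\bb)\|\Theta\|_i\le(\tfrac43)^{\omega(n_0)}\Sigma\cL^{o(1)},\\
\sum_{\bb:\ \beta_i\in K^{*2}}w(\bb)\|\Theta\|_i\le\Sigma\cL^{o(1)}.
\end{gathered}
\end{equation}
Each sum is at most three times a product of local sums over $\bv=v_p(\bb)$.

Since $\Theta_p\ge0$, its at most $16$ Fourier coefficients are bounded by $\rho_p(\bv)$. So for $p\mid2d^\sharp$ the local sum is at most $16\sigma_p$, and $16^{\omega(2d^\sharp)}=\cL^{o(1)}$. For $p\nmid2d^\sharp n_0$ it is $1+O(1/p)$.

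For $p\mid n_0$ with $p\nmid2d^\sharp$, the $i$-th unit vector $\bv$ gives $\Theta_p=\frac12(1\pm(\frac{u_ju_k}p))$. In the third sum of \eqref{norms} only this unit vector occurs. So the three local sums are $3$, $2$ and $1$, while $\sigma_p$ is $\frac32$, all up to $O(1/p)$. The terms $O(1/p)$ enter only for $p\le V$, and \eqref{norms} follows.

Now apply Lemma \ref{cancel} to \eqref{ind}. Apply Lemma \ref{delta} to each term in the expansion of $\Theta$, and use \eqref{J}. By \eqref{skelsum} the errors remain negligible after summing over $\bb$. Up to such errors,
\begin{equation}\label{Zsplit}
Z_\bb(\mathbf s)=\sum_{\bu\in\cU}\frac{\Theta(\bu)}{2^{\omega(u)}\prod_iu_i^{1+s_i}}+O\Big(\sum_{\bu\in\cU\setminus\cU'}\frac{\Theta(\bu)(\Delta(\bu)+2^{-\omega(u)})}{u^{1+1/\cL}}\Big).
\end{equation}

Taking Euler products, the first sum is $\sum_{\boldsymbol\psi}\hat\Theta(\boldsymbol\psi)(1+O(\cL/V))\prod_iE(\psi_i,s_i)$. If two of the $\psi_i$ are major, so is the third. There are four such triples, each with coefficient $\rho(\bb)$. By Lemma \ref{euler} they give the main term, with error $O(\rho(\bb)\cL^{1/2})$. The other triples contribute at most
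\begin{equation}\label{minor}
\cL^{o(1)}\Big(\|\Theta\|\Lambda^{\frac34}+\sum_i\|\Theta\|_i\cL^{\frac14}\Lambda^{\frac12}\Big).
\end{equation}

In the error term of \eqref{Zsplit} we may suppose $u_2=u_3=1$. Write $\Theta(u_1,1,1)=\sum_\psi z(\psi)\psi(u_1)$. Then $\sum|z(\psi)|\le\|\Theta\|$, and $|z(\psi)|\le z(1)\le\|\Theta\|_1$ by positivity. If $\psi_0$ is the character of $\Q(\sqrt{\beta_1})$, the sum in question is
\[
\ll\sum_\psi|z(\psi)|\,E(\psi,1/\cL)\big(1+E(\psi\psi_0,1/\cL)\big).
\]
There are at most four $\psi$ for which $\psi$ or $\psi\psi_0$ is major, and both can be major only if $\beta_1\in K^{*2}$. So this sum is bounded by \eqref{minor}, plus $\|\Theta\|_1\cL^{1/2+o(1)}$ when $\beta_1\in K^{*2}$.

By \eqref{norms} and $\sum_\bb w(\bb)\rho(\bb)\le3\Sigma$, the total error is at most
\[
\Sigma\cL^{o(1)}\Big(\cL^{\frac12}+2^{\omega(n_0)}\Lambda^{\frac34}+(\tfrac43)^{\omega(n_0)}\Lambda^{\frac12}\cL^{\frac14}\Big).
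\]
By \eqref{hyp} the second term in brackets is at most $\cL^{3/4-\ve}$. As $\frac43<2^{2/3}$, the third is at most $\cL^{3/4-2\ve/3}$.
\end{proof}

\subsection{The asymptotic formula}
Let $\nu_\bb$ be the measure with mass $1_\bb(\bu)/u$ at each point $(\log u_i/\cL)_i$. Put $m_\bb=4\rho(\bb)\kappa^3\cL^{3/4}$ and $\eta=\cL^{-\ve/8}$. The Laplace transforms of $\nu_\bb$ and $m_\bb\mu$ are $Z_\bb(\mathbf z/\cL)$ and $m_\bb\prod z_i^{-1/4}$. For $\re z_i=1$ they differ by $O(\mathcal E_\bb)$ if $|\im\mathbf z|\le\cL^{1/3}$. By positivity both are $O(m_\bb+\mathcal E_\bb)$ for every value of $\im\mathbf z$.

For $\lambda_i\le1$ choose a smooth function $f$, supported in a fixed box, whose derivatives of order $l$ are $O_l(\eta^{-l})$, and which on $\R^3_{\ge0}$ lies between the indicator functions of $\cR(\boldsymbol\lambda)$ and $\cR(\boldsymbol\lambda+\eta)$. Here $\eta$ is added to each coordinate. The Fourier transform of $f(\mathbf t)e^{t_1+t_2+t_3}$ at $\boldsymbol\tau$ is $O((1+\eta|\boldsymbol\tau|)^{-10})$. Fourier inversion gives
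\[
\int f\,d\nu_\bb=m_\bb\int f\,d\mu+O(\eta^{-3}\mathcal E_\bb+m_\bb/\cL).
\]
The function $\phi$ is H\"older continuous of exponent $\frac14$ on bounded sets. Using the functions $f$ for $\boldsymbol\lambda$ and $\boldsymbol\lambda-\eta$ we obtain
\begin{equation}\label{taub}
\nu_\bb(\cR(\boldsymbol\lambda))=m_\bb\phi(\boldsymbol\lambda)+O(\eta^{\frac14}m_\bb+\eta^{-3}\mathcal E_\bb).
\end{equation}

Given $\bb$ and $\bu$, a standard triple lies in $[-B,B]^3$ exactly when $y_i\le Y_i=(B/|b_iu_ju_k|)^{1/2}$ for all $i$. So the number of admissible $\mathbf y$ is at most $Y_1Y_2Y_3=B^{3/2}n_0^{-1/2}w(\bb)/u$. If all $Y_i\ge W$, it equals $\Pi^3Y_1Y_2Y_3(1+O(1/\cL))$. Indeed the fundamental lemma of the sieve handles the primes up to $V$, and the other conditions on $\mathbf y$ remove $O(Y_1Y_2Y_3\cL/V)$ triples.

Take $\lambda_i=1-\log n_i/\cL$. There is no admissible $\mathbf y$ unless $(\log u_i/\cL)_i\in\cR(\boldsymbol\lambda)$, and all $Y_i\ge W$ if this point lies in $\cR(\boldsymbol\lambda-\eta)$. By \eqref{taub}, the number of standard failures in $[-B,B]^3$ with skeleton $\bb$ is
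\[
B^{\frac32}n_0^{-\frac12}w(\bb)\Big(\Pi^3m_\bb\phi(\boldsymbol\lambda)+O(\eta^{\frac14}m_\bb+\eta^{-3}\mathcal E_\bb)\Big).
\]

It remains to sum over $\bb$. Dropping the bound $|b_1'b_2'b_3'|\le W$ causes a negligible error, as in the proof of Lemma \ref{shape}. There are three choices of signs, and each $p\mid n^+$ contributes $\frac12$ to $\rho(\bb)$, whichever $n_i$ it divides. Hence, up to a negligible error,
\[
\sum_\bb w(\bb)\rho(\bb)\phi(\boldsymbol\lambda)=3\Sigma\,\Phi_{n^+}(B).
\]
Since $\log n^-=\cL^{o(1)}$ we have $\Phi_{n^+}(B)=\Phi_n(B)+O(\cL^{-1/5})$. By \eqref{sigma} we have $12n_0^{-1/2}\Sigma\Pi^3\kappa^3=c_{n,d}(1+O(\cL/V))$. So the number of standard failures with the given $d$ is
\[
c_{n,d}B^{\frac32}\cL^{\frac34}\big(\Phi_n(B)+O(\cL^{-\ve/40})\big),
\]
up to a negligible multiple of $B^{3/2}n_0^{-1/2}$. We sum over the $\cL^{O(1)}$ elements of $\cD$ and apply Lemma \ref{shape}. This proves Theorem \ref{main}.\qed

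\section{The proofs of Theorems \ref{sharp} and \ref{order}}\label{sec4}
Let $n\le B$ and let $\ba$ be a failure with $|a_i|\le B^{1-\delta}$ for a fixed $\delta>0$. Suppose that the $y_i$ are pairwise coprime and coprime to $2na_1a_2a_3$. Then $(a_iy_i^2)_i$ is again a failure, by Lemma \ref{local}(1). Choosing $y_1,y_2,y_3$ in turn by Legendre's sieve, we obtain
\begin{equation}\label{scale}
\gg_\delta B^{\frac32}|a_1a_2a_3|^{-\frac12}(\log\cL)^{-3}
\end{equation}
failures in $[-B,B]^3$.

\subsection{Sharpness of the range}
Let $l$ be the largest integer with $2^l\le\cL^{3/4+\ve}$. By Ramsey's theorem, among the first $4^l$ primes congruent to $1$ modulo $520$ there are $l$ whose mutual Legendre symbols are all equal. Let $n$ be their product, so that $\log n\ll l^2$.

There are $\frac14(3^l+3(-1)^l)$ factorisations $n=n_1n_2n_3$ in which all $\omega(n_i)$ have the same parity. For each of them consider
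\[
\ba=(13^2n_1,\,-65n_2,\,5^2n_3),\qquad\ba'=(65^2n_1,\,-65n_2,\,n_3).
\]
Both triples have $d=65$, and both are rigid at all primes. At $p\mid n_i$ use Lemma \ref{local}(3) and $(\frac{n_jn_k}p)=1$. At $5$ and $13$ use Lemma \ref{local}(4). The prime $2$ splits and $M_1\in X(\Z_2)$. At other primes use Lemma \ref{local}(1).

Rescaling $x_1$ and $x_3$ identifies the two surfaces over $\Z[1/5]$. At $5$ the point $M_1$ is integral on the first, and $M_3$ on the second. As $Q(M_1-M_3)=2$, formula \eqref{diff} gives $\sg(\ba)\sg(\ba')=(2,65)_5=-1$. So one of the two is a failure.

By \eqref{scale} we get $\NB(B;n)\gg3^ln^{-1/2}B^{3/2}(\log\cL)^{-3}$. Lemma \ref{cbound} gives $c_n\le(\frac32)^ln^{-1/2}\cL^{o(1)}$. Hence $\NB(B;n)\ge c_nB^{3/2}\cL^{3/4+\ve-o(1)}$, which proves Theorem \ref{sharp}.\qed

\subsection{Bounds for all $n$}
If $n\le\cL^{6/\ve}$, then $\omega(n)=o(\log\cL)$, and Theorem \ref{order} follows from Theorem \ref{main} and Lemma \ref{cbound}. So let $n>\cL^{6/\ve}$. The upper bound now follows from \eqref{crude}.

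For the lower bound take $\ell,\ell'$ as in \eqref{ell}. Then $(\frac n\ell)=(\frac n{\ell'})$, so there is $z\in\{1,2\}$ for which $zn$ is a square modulo both primes. Put
\[
\ba=(z\ell'^2,\,-z\ell\ell',\,n_0\ell^2).
\]
Here $d=\ell\ell'$, and the rational point $M_3=(0,0,m/\ell)$ is integral away from $\ell$. All $p\mid2n$ split, so $\ba$ is rigid at these primes. It is rigid at the others by parts (1) and (4) of Lemma \ref{local}. At $\ell$ the point $M_1$ is integral. Comparing it with the rational point $M_3$ gives $\sg(\ba)=(2,d)_\ell=-1$, so $\ba$ is a failure. Since $\ell,\ell'=n^{o(1)}$, the estimate \eqref{scale} applies and gives the lower bound.\qed

\section{The proof of Theorem \ref{average}}\label{sec5}
It suffices to sum over positive $n$. Recall \cite[\S III.3]{Ten} that a non-negative multiplicative function $f$ that is bounded on prime powers satisfies
\begin{equation}\label{HT}
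\sum_{m\le x}f(m)\ll\frac x{\log2x}\exp\Big(\sum_{p\le x}\frac{f(p)}p\Big).
\end{equation}

\subsection{The main term}
\begin{lemma}\label{mean}
There is $\gamma>0$ such that, as $T\to\infty$ with $\vartheta=\log T/\cL\le A$,
\[
\sum_{n\le T}c_n\Phi_n(B)\sim\tfrac12\gamma I(\vartheta)T^{\frac12}(\log T)^{\frac14}.
\]
Also $\sum_{n\le T}z^{\omega(n_0)}c_n\ll T^{1/2}(\log T)^{3z/4-1/2}$ for $z\in\{1,\frac43\}$.
\end{lemma}
\begin{proof}
We have $c_{n,d}=c_{1,d}n_0^{-1/2}G(n)$, where $G(n)=\prod_{p\mid n}\sigma_p(n,d)/\sigma_p(1,d)$ is multiplicative. By \eqref{sigma} and the lower bounds after it, $G(n_0m^2)\le G_1(n_0)G_2(m)$. Here $G_1,G_2$ are multiplicative, with
\[
G_1(p^e)=\tfrac32\delta_p+C_1p^{-1/2},\qquad G_2(p^e)=\delta_p+C_1p^{-1/2}
\]
for $p\nmid2d$, both values are $C_1$ for $p\mid2d$, and $C_1$ is a large absolute constant.

By \eqref{HT} and \eqref{onesided}, the sums of $z^{\omega}G_1$ and $G_2$ up to $x$ are at most $(\log 2d)^{O(1)}$ times $x(\log2x)^{3z/4-1}$ and $x(\log2x)^{-1/2}$ respectively. Sum over $m$, then dyadically over $n_0$, and use $c_{1,d}\ll d^{-4/3}$. This proves the second claim. By dominated convergence it also reduces the first claim to a fixed $d$. It further shows that, for fixed $\delta>0$, the terms with $n_0>T^{1-\delta}$ contribute $O_d(\delta^{1/2}T^{1/2}(\log T)^{1/4})$.

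Let $f_0$ be the indicator function of the integers composed of split primes. By the Selberg-Delange method \cite[\S II.5]{Ten}, its sum up to $x$ is asymptotic to $C_dx(\log x)^{-1/2}$ with $C_d>0$. Write $m\mapsto G(n_0m^2)$ as a Dirichlet convolution $f_0*f_1$. By \eqref{sigma} the local coefficients of $f_1$ at $p^e$, $e\ge1$, are $O_d(1/p)$. So $\sum_m|f_1(m)|m^{-1/2}\ll_dG_1(n_0)$. Therefore, uniformly in $n_0$,
\[
\sum_{m\le x}G(n_0m^2)=\big(C_dG_3(n_0)+o(G_1(n_0))\big)\frac x{\sqrt{\log x}},
\]
where $G_3(n_0)=\prod_p(1-\delta_p/p)\sum_{e\ge0}G(p^{v_p(n_0)+2e})p^{-e}$. We use this with $x=\sqrt{T/n_0}$ and $n_0\le T^{1-\delta}$.

The function $G_3/G_3(1)$ is non-negative and multiplicative, and equals $\frac32\delta_p+O_d(1/p)$ at primes. For each squarefree $n_0=n_1n_2n_3$ place the mass
\[
(\log T)^{-\frac34}\,3^{-\omega(n_0)}G_3(n_0)/n_0
\]
at $\mathbf t=(\log n_i/\log T)_i$. For fixed real $z_i>0$ the Laplace transform of this measure is an Euler product. Comparison with $\prod_i\zeta_K(1+z_i/\log T)^{1/4}$ shows that it tends to $C_d'(z_1z_2z_3)^{-1/4}$ with $C_d'>0$. By the continuity theorem the measures converge vaguely to $C_d'\mu$.

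Finally $\log x=\frac12(1-t_1-t_2-t_3)\log T$. The integrands defining $I(\vartheta)$, $0\le\vartheta\le A$, are equicontinuous on the region $t_1+t_2+t_3\le1-\delta$, whose boundary has measure zero. Let $T\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The remaining values of $n$}
Fix a small $\ve<\frac1{20}$. Since $\log2<\frac7{10}$, Theorem \ref{main} applies to all $n$ with
\begin{equation}\label{good}
\omega(n)\le\ve^{-1}\log\cL,\qquad r(n)\le V,\qquad\omega(n_0)\le\log\cL.
\end{equation}
By Lemma \ref{mean} it is enough to show that the other $n\le T$ contribute $o(B^{3/2}T^{1/2}\cL^{3/4}(\log T)^{1/4})$ to the sums of $\NB(B;n)$ and of $c_nB^{3/2}\cL^{3/4}$.

By \eqref{crude} and Lemma \ref{cbound}, both summands are $O(B^{3/2}T^{1/2}\cL^6C_2^{\omega(n)}/(n_0m))$ for an absolute constant $C_2$. Inserting the factor $2^{\omega(n)-\ve^{-1}\log\cL}$ disposes of the $n$ that violate the first condition of \eqref{good}, if $\ve$ is small enough.

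By \cite[Theorem 12.2]{Mon}, the $L$-functions of primitive characters of conductor at most $x$ have altogether $O(x^{1/10})$ zeros with $\re s>0.99$ and $|\im s|\le x$. So $r(n)$ takes $O(x^{1/4})$ values up to $x$. Summing over these values,
\begin{equation}\label{badr}
\sum_{r>V}\frac{C_2^{\omega(r)}}r\ll V^{-\frac12}.
\end{equation}
This disposes of the $n$ that violate the second condition.

There remain the $n$ that satisfy the first condition but not the third. For them $1\le(\frac43)^{\omega(n_0)}\cL^{-\log(4/3)}$, and $\log\frac43>\frac14$. So the second part of Lemma \ref{mean} handles the sum of the $c_n$. With Lemma \ref{shape} it also handles the non-standard failures. It now suffices to prove that the standard failures, weighted by $(\frac43)^{\omega(n_0)}$ and summed over these $n$, number at most
\begin{equation}\label{goal}
B^{\frac32}T^{\frac12}\cL^{\frac34+o(1)}(\log T)^{\frac12}.
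\end{equation}

Fix $n^-\le W$ and $(b_1',b_2',b_3')$. They determine $d\le2\cL^C$ and $w(\bb)$. All prime factors of $m$ above $V$ split, so by \eqref{HT} there are at most $(T/n_0)^{1/2}(\log(2T/n_0))^{-1/2}\cL^{o(1)}$ choices of $m$. There are at most $B^{3/2}n_0^{-1/2}w(\bb)/u$ choices of $\mathbf y$. By \eqref{full}, the sum of $(\frac43)^{\omega(n^-)}w(\bb)/n^-$ over the fixed data is at most $\prod_{p\le V}(1+O(1/p))=\cL^{o(1)}$.

Put $U_i=u_in_i\le B$, and now take $\beta_i=b_i'n^-$ in the definitions of $\Delta$ and $J$. Then $A_i\in\beta_iU_jU_k\Q^{*2}$, so a failure has $\Delta(\mathbf U)=1$ by Lemma \ref{local}(3). Thus \eqref{goal} follows once we show, uniformly in $x>0$, that
\begin{equation}\label{last}
\sum_{\substack{\bu,\,n_1,n_2,n_3\\ x<n^+\le2x}}\frac{(\frac43)^{\omega(n^+)}\Delta(\mathbf U)}{(U_1U_2U_3)^{1+1/\cL}}\le\cL^{\frac34+o(1)}.
\end{equation}
Here $\mathbf U$ runs over the set $\cU$ formed with all split primes above $V$.

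The terms are non-negative, so the Fej\'er kernel bounds this sum by a constant times $\int_{-1}^1|\sum_{\mathbf U}\Delta(\mathbf U)g(\mathbf U)|\,dt$, where
\[
g_1(p)=g_2(p)=g_3(p)=p^{-1-1/\cL}+\tfrac43p^{-1-s},\qquad \re s=1/\cL,\quad\im s=t.
\]
We use Lemmas \ref{delta} and \ref{euler} with $n=1$. The first replaces $\Delta$ by $2^{-\omega}(1+J)$ on $\cU'$. By quadratic reciprocity, $J(\mathbf U)$ is $\prod_i(\frac{\beta_i}{U_i})$ times a function of $\mathbf U$ modulo $4$. Adding and subtracting the terms outside $\cU'$, we can therefore write the sum, up to a negligible error, as a bounded linear combination of Euler products.

Each Euler product is bounded by a constant times a product of at most three factors $E(\psi,1/\cL)|E(\psi,s)|^{4/3}$, with conductors at most $W^3$. By Lemma \ref{euler} each such factor is at most $\cL^{1/4+o(1)}|s|^{-1/3}$. Since $\int_{-1}^1|s|^{-1}dt\ll\log\cL$, we obtain \eqref{last}. This proves Theorem \ref{average}.\qed

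\end{document}
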